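# Smooth and non-smooth driving of a disordered spin chain: the ordering reverses at low frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work on the driven random-field XXZ chain indicates that a square wave destroys localization at least as easily as a sine wave. We study the loss of local memory in this chain, to all orders in the drive and uniformly in the length, when the amplitude $g$ is small compared with the disorder $W$. At fixed frequency we prove an asymptotic formula for the loss, which confirms the reported ordering. At low frequency, $\omega=W(g/W)^a$, we prove that the ordering reverses. Under the square wave the loss stays below $C(g/W)\ln(W/g)$, although $\omega\ll g$. Under the sine wave its average over every period is at least $c(g/W)e^{a/500}$. Both bounds hold for $a$ up to a multiple of $\ln(W/g)$, where they differ by a power of $W/g$. The upper bounds cover long but finite times.

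## Introduction

A periodically driven interacting system usually forgets its initial state. Strong disorder is believed to prevent this, giving the Floquet many-body localized (MBL) phase [1,2]. How much driving this phase tolerates depends on the frequency and the waveform.

Diringer and Gulden [3] compared a sine and a square-wave (sw) drive numerically. They found that the critical amplitudes agree at high frequency and separate at lower frequency. They traced the difference to first-order resonances caused by higher harmonics, and proposed

$$g^c_{sw}(\omega)\le g^c_{sin}(\omega).\tag{1}$$

Their data at the lowest frequencies were inconclusive. There they expected $g^c_{sw}$ to be at most of order $\omega$. This follows Abanin, De Roeck and Huveneers [2], who argued that only smooth drives preserve localization when $g\gg\omega$.

The rigorous results I know do not decide this comparison. Localization under driving is proved for a single particle above a frequency threshold [4]. For static interacting chains there are proofs of MBL under a level-statistics assumption or with heavy-tailed weak links [5]. Anomalous conduction [6] and slow dynamics up to times $\exp(c\ln^2(W/J))$ [7] are also proved.

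This paper compares the two drives rigorously in the interacting model of [3], through the probability that a spin has flipped. There are three results.

1. At fixed frequency, resonance counting is asymptotically exact, and the ordering (1) holds for this quantity.
2. The square wave does not need $g\ll\omega$. Its loss obeys a frequency-independent bound down to $\omega=W\exp(-c\ln^2(W/g))$.
3. The loss under the sine wave grows at least exponentially in $\ln(W/\omega)/\ln(W/g)$, and overtakes that of the square wave.

The reason for the reversal is that a square wave visits only two Hamiltonians, however slow it is. A sine wave sweeps through all the avoided crossings between its extremes, and resolves more of them as it slows down.

The Landau–Zener mechanism is due to [2,8,9], and [3] already notes that a square wave has no adiabatic crossings. The perturbative scheme below is a Schrieffer–Wolff expansion of the kind used in [2,7], and non-resonant segments serve as barriers as in [6,7]. The new ingredients are the frequency-uniform estimate and a proof that exponentially many crossings have gaps large enough to matter.

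## Model

We set $W=1$ and write the Hamiltonian of [3] as

$$H(t)=D+jK,\qquad D=\sum_i h_iZ_i+U\sum_iZ_iZ_{i+1},\qquad K=\sum_i(\sigma_i^+\sigma_{i+1}^-+\mathrm{H.c.}),$$

$$h=\varepsilon+\lambda e,\qquad e_i=(-1)^i,\qquad j=J/2+\lambda,\qquad \lambda=gf(t).$$

Here $Z_i$ is a Pauli matrix, $\sigma^\pm=(\sigma^x\pm i\sigma^y)/2$, and the $\varepsilon_i$ are independent and uniform on $[-1,1]$. The drives are $f_{sin}=\sin\omega t$ and $f_{sw}=\frac\pi4\,\mathrm{sgn}\sin\omega t$, with period $T=2\pi/\omega$. Their nonzero Fourier coefficients have modulus $|f_k|=1/(2|k|)$, with $k=\pm1$ for the sine and $k$ odd for the square wave.

Throughout, $|U|\le1$ and $|J|,g\le\gamma$, where $\gamma$ is sufficiently small. At low frequency we write $\omega=\gamma^a$. The chain is open or periodic and contains the sites $|i|\le\ln(1/\gamma)$. Its length is otherwise arbitrary.

The square wave alternates between two Hamiltonians $H_\pm$, with Floquet operator $F=e^{-iH_-T/2}e^{-iH_+T/2}$.

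## Analytical Methods

### Loss of memory

Let $\|\cdot\|_2$ be the normalized Hilbert–Schmidt norm. The quantity

$$p(t)=\tfrac14\|Z_0(t)-Z_0\|_2^2$$

is the probability that spin 0 is found flipped at time $t$, starting from a uniformly random configuration. We write $\Lambda[t_1,t_2]$ for its average over the disorder and over $t\in[t_1,t_2]$.

We work on segments $B$ with Hilbert-space dimension $d=2^{|B|}$. The constants $c,C$ are absolute, except that $C$ may depend on $\omega$ when $\omega$ is fixed. **The symbols $\lesssim$ and $O(\cdot)$ also allow a factor $Cd^C$.** All segments have length at most a small multiple of $\ln(1/\gamma)$, chosen so that each such factor is below $\gamma^{-1/100}$.

### Normal form

A *string* is a tensor product of the operators $1,Z,\sigma^\pm$. An operator has *range* $r$ if it is a combination of strings whose supports have diameter at most $r$.

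Two configurations $\sigma\ne\sigma'$ on $B$ define a *direction* $s=(\sigma-\sigma')/2$, with $s$ and $-s$ identified. Given $s$, we put two configurations in the same *block* if their direction is $s$. Blocks have one or two elements, and "$s=0$" means that all are singletons. Let $\Pi$ keep the matrix elements inside blocks. It is a contraction and acts by deleting strings.

We treat two cases together.

- *Static:* $|X|=\|X\|$, and the denominators are $|D_\sigma-D_{\sigma'}|$.
- *Periodic:* $|X|=\int\|X\|\,dt$, and the denominators are $|1-\exp i\int(D_\sigma-D_{\sigma'})dt|$. Integrals run over one period.

**Lemma 1.** Let $H=D+\sum_{q\ge1}V_q$ on $B$. Let $D$ be diagonal of range $r$, and let $V_q$ have range $rq$ and $|V_q|\le v^q$. Suppose that all denominators between different blocks are at least $\Delta\in(0,1]$. Put $A=\sqrt d/\Delta$ and assume $\kappa=100Av\le\frac12$.

Then there are anti-Hermitian $S_q$ and block-diagonal Hermitian $N_q$, both of range $3rq$, with $\|S_q\|\le\kappa^q$, $|N_q|\le\kappa^q/A$ and $N_1=\Pi V_1$. For $M\le\infty$ and $S=\sum_{q\le M}S_q$:

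(a) The change of frame $e^S$ turns $H$ into $D+\sum_{q\le M}N_q+R$, with $|R|\le\kappa^{M+1}$.

(b) For any operator $X$ on the chain, $e^SXe^{-S}$ is within $\kappa^{M+1}\|X\|$ of an operator whose strings extend at most $3rM$ sites beyond those of $X$.

(c) If all $V_q$ are supported in an interval $I$, then $S$ is supported within distance $rM$ of $I$.

*Proof.* With $Y=i\dot S+[S,D]$ and $V=\sum V_q$, the transformed Hamiltonian is

$$D+\sum_{p\ge0}\frac{\mathrm{ad}_S^p\,Y}{(p+1)!}+\sum_{p\ge0}\frac{\mathrm{ad}_S^p\,V}{p!}.$$

Its term of order $q$ is $Y_q+G_q$, where $G_q$ is $V_q$ plus nested commutators of lower-order terms. Set $N_q=\Pi G_q$ and $Y_q=N_q-G_q$.

We take $S_q$ to vanish inside blocks. Between blocks, the static solution is $S_{\sigma\sigma'}=Y_{\sigma\sigma'}/(D_{\sigma'}-D_\sigma)$. With $\varphi(t)=\int_0^t(D_\sigma-D_{\sigma'})$, the periodic solution is

$$S_{\sigma\sigma'}(t)=\frac{-i}{1-e^{-i\varphi(T)}}\int_{t-T}^te^{-i[\varphi(t)-\varphi(t')]}\,Y_{\sigma\sigma'}(t')\,dt'.$$

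Summing squares of entries gives $\|S_q\|\le A|G_q|$. Also $|Y_q|\le2|G_q|$. Hence $x_m=A\sum_{q\le m}\kappa^{-q}|G_q|$ satisfies

$$x_m\le\tfrac1{99}e^{2x_{m-1}}+2x_{m-1}(e^{2x_{m-1}}-1),$$

and $x_m\le1/40$ by induction. This gives the norm bounds. The same majorant bounds the terms of order above $M$ in (a), and $e^{2x_M}-1$ does so in (b).

Solving for $S_q$ multiplies each string by a function of the $Z_i$ within distance $r$ of it. Ranges add under commutators. By induction, $G_q$ has range $3rq-2r$, while $S_q$ has range $3rq$ and lies within distance $rq$ of $I$. ∎

In the static case the construction is analytic in $h$ and $j$, and its bounds hold for complex values. For $V=V_1=jK$, Cauchy's estimate then gives, with $N=\sum_qN_q$ and $y=\gamma/\Delta$,

$$\|S\|\lesssim y,\qquad\|S-S_1\|\lesssim y^2,\qquad\|N-N_1\|\lesssim\gamma y,\qquad\|\partial_{\varepsilon_i}N\|\lesssim y^2.\tag2$$

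### Density of resonances

We have $D_\sigma-D_{\sigma'}=2s\cdot\varepsilon+\text{const}$. Any two different directions have a $2\times2$ minor of modulus at least 1.

Let $\Delta_s$ be the smallest denominator with direction $s$, capped at 1. Let $\Delta_1\le\Delta_2$ be the two smallest $\Delta_s$. Integrating over one or two fields gives

$$\mathbb P(\Delta_1<x)\lesssim x,\qquad\mathbb P(\Delta_1<x,\ \Delta_2<x')\lesssim xx'.\tag3$$

This holds for the periodic denominators at fixed $\omega$, and for the static denominators minimized over $H_\pm$.

For $a\ge2$ we divide the space of fields into equal cubes with side between $1/T$ and $2/T$. Static denominators above $\gamma^{6/5}$ are constant on a cube up to a factor 2, and we evaluate them at its center.

Suppose that phases $\varphi,\varphi'$ satisfy $|\partial_i\varphi/T-2s_i|\le\frac1{10}$ and $|\partial_i\varphi'/T-2s_i'|\le\frac1{10}$ on a cube, for different directions $s,s'$. Conditionally on that cube,

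$$\mathbb P(|1-e^{i\varphi}|<z)\le Cz,\qquad\mathbb P(|1-e^{i\varphi}|<z,\ |1-e^{i\varphi'}|<z')\le Czz'.\tag4$$

Indeed, in one or two suitable coordinates rescaled by $T$, the phases are uniformly bi-Lipschitz and have bounded image. The first bound implies $\mathbb E\min(1,x^2/|1-e^{i\varphi}|^2)\le Cx$.

### Reduction to a finite segment

**Lemma 2.** Let $b=\lfloor c_0\ln(1/\gamma)\rfloor$, with $c_0$ small, and let $B_0=\{-40b,\dots,40b\}$. Consider either

(i) any of the two drives, with $\omega$ fixed and $t/T\le\gamma^{-c\ln(1/\gamma)}$, or

(ii) the square wave, with $2\le a\le c\ln(1/\gamma)$ and $t/T\le\gamma^{-c\ln(1/\gamma)/a}$.

Except with probability $2\gamma^2$, the operators $Z_0(t)$ of the chain and of the isolated open segment $B_0$ differ by at most $\gamma^2$ in norm at all these times.

*Proof.* Call a segment $B$ of $b$ sites a *barrier* if a transformation supported in $B$ makes the Hamiltonian of the chain, up to an error, of range $b/10$ and commuting with all $Z_i$ in the central fifth of $B$. The error per period must be at most $\gamma^{c_1\ln(1/\gamma)}$ in case (i) and $\gamma^{c_1\ln(1/\gamma)/a}$ in case (ii), for a constant $c_1>0$.

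We show below that $B$ is a barrier with probability at least $1-\gamma^{1/20}$, using only the fields in $B$. This suffices. There are 40 independent candidates on each side of the origin, so both sides contain a barrier except with probability $2\gamma^2$. The two transformations commute with each other and with $Z_0$. Perform both and drop the errors.

The strings that meet the stretch between the two central fifths now commute with all other strings, because they overlap only where both are diagonal. They alone generate $Z_0(t)$, and they are the same for the chain and for $B_0$. For $c$ small compared with $c_1$, the accumulated error is below $\gamma^2$.

*Case (i).* Apply the periodic Lemma 1 to the terms inside $B$, with $s=0$, $\Delta=\gamma^{1/10}$ and $M_1=\lfloor b/100\rfloor$. By (3) this fails with probability $\lesssim\gamma^{1/10}$. Otherwise $\kappa\le\gamma^{4/5}$. Applying (b) to the two bonds leaving $B$ shows that $B$ is a barrier.

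*Case (ii).* First apply the static lemma in the same way to $H_\pm$, with $\kappa_1\le\gamma^{4/5}$. Up to an error $C\kappa_1^{M_1}$, this gives

$$\tilde H_\pm=D_\pm+\sum_{q\le M_1}N^\pm_q+X_\pm.$$

Here $X_\pm$ acts on $B$ only within $3M_1+1$ sites of its ends. At each switch of the drive, the frame changes by $e^{S_\mp}e^{-S_\pm}$. Represent each of the four exponentials by an extra unit time interval, with Hamiltonian $iS_\pm$ or $-iS_\pm$.

Let $r_0=\lceil2a\rceil$, so that $T\kappa_1^{r_0}\le1$. We split the resulting periodic problem on $B$ as follows.

- On the long intervals, $\hat D=D_\pm+\sum_{q\le r_0}N_q^\pm$ and $\hat V_q=N^\pm_{q+r_0}$.
- On the unit intervals, $\hat D=0$ and $\hat V_q$ is the order-$q$ part of the generator.

These have the ranges required by Lemma 1, with $r=3(r_0+1)\le9a$. Moreover $|\hat V_q|\le(5\kappa_1)^q$, *independently of $T$*. By (2) and (4), all periodic denominators of $\hat D$ exceed $\gamma^{1/10}$ except with probability $\lesssim\gamma^{1/10}$.

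Keep only the strings of $\hat V_q$ inside the middle half of $B$. This is a partial trace, so it does not increase the norm. Apply the periodic lemma to these strings, with $\kappa_2\le\gamma^{3/5}$ and $M_2=\lfloor b/(100r)\rfloor$.

By (c), the new frame commutes with $X_\pm$. The omitted strings have range $3M_1$, and their sum has integrated norm at most 1. By (b) they stay away from the central fifth, up to an error $\kappa_2^{M_2}$. All ranges are below $b/10$. The error per period is $CT\kappa_1^{M_1}+C\kappa_2^{M_2}$, which has the required size. ∎

## Results and Discussion

Let $\rho$ be the density of the energy change in one hop:

$$\rho(E)=\tfrac12\rho_0(E)+\tfrac14\rho_0(E-4U)+\tfrac14\rho_0(E+4U),\qquad\rho_0(E)=\tfrac1{16}(4-|E|)_+.$$

**Theorem 1 (fixed frequency).** Fix $\omega>0$. For both drives, all sufficiently small $\gamma$, and integers $\gamma^{-2}\le N\le\gamma^{-c\ln(1/\gamma)}$,

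$$\Big|\Lambda[0,NT]-\pi\Big(\tfrac{|J|}2\rho(0)+g\sum_{k\ne0}|f_k|\rho(k\omega)\Big)\Big|\le C\gamma^{1.05}.\tag5$$

**Theorem 2 (slow square wave).** Let $2\le a\le c\ln(1/\gamma)$ and $N=\gamma^{-c\ln(1/\gamma)/a}$. Then

$$\mathbb E\sup_{0\le t\le NT}p(t)\le C\gamma\ln(1/\gamma).\tag6$$

For an open chain of at most $c\ln(1/\gamma)$ sites, (6) holds with $N=\infty$ for every $a\ge2$.

**Theorem 3 (slow sine wave).** Let $0\le J\le g=\gamma\le|U|\le1$ and $100\le a\le c\ln(1/\gamma)$. Then, for every integer $N\ge0$,

$$\Lambda[NT,(N+1)T]\ge c\,\gamma\,e^{a/500}.\tag7$$

### Fixed frequency

*Proof of Theorem 1.* By Lemma 2 we may work on $B_0$. Let $\Delta_1,\Delta_2$ refer to the periodic denominators.

If $\Delta_1\ge\gamma^{0.9}$, Lemma 1 with $s=0$ and $M=\infty$ gives $p(t)\lesssim(\gamma/\Delta_1)^2$. By (3), this contributes $O(\gamma^{1.1})$ to the average. The events $\{\Delta_1<\gamma^{1.1}\}$ and $\{\Delta_1<\gamma^{0.9},\,\Delta_2<\gamma^{0.2}\}$ have probability $O(\gamma^{1.1})$.

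The remaining event has probability $O(\gamma^{0.9})$. On it, apply Lemma 1 with the direction attaining $\Delta_1$ and $M=\infty$. The frame differs from the identity by $O(\gamma^{0.8})$, and $|N-N_1|\lesssim\gamma^{1.8}$.

In a block of two configurations, write the time-averaged energy difference as $k\omega+\delta$, with $|\delta|\le\omega/2$. Then $\gamma^{1.1}\le C|\delta|$. First-order expansion in $j$ gives the one-period propagator, up to a phase, as

$$\exp\!\big[-iT(\tfrac\delta2\tau^z+m\tau^++\bar m\tau^-)\big]+O(\gamma|\delta|+\gamma^{1.8}).$$

Here the $\tau$ are Pauli operators on the block. If the configurations differ by one hop, $|m|=|j_k|$, the Fourier coefficient of $j(t)$. Otherwise $m=0$.

The error tilts the rotation axis by $O(\gamma^{0.7})$, and the motion within a period is $O(\gamma)$. Averaged over $N\ge\gamma^{-2}$ periods, the transition probability is therefore

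$$\frac{2|m|^2}{\delta^2+4|m|^2}+O(\gamma^{0.7}).$$

Sum these Lorentzians over all hops involving site 0, and average over configurations. The same estimates show that the other events and directions add only $O(\gamma^{1.1})$ to the expectation of this sum. On average one of the two bonds at site 0 can hop, so

$$\Lambda[0,NT]=\sum_k\int_{-\omega/2}^{\omega/2}\frac{2|j_k|^2\,\rho(k\omega+\delta)}{\delta^2+4|j_k|^2}\,d\delta+O(\gamma^{1.1}).$$

Since $\rho$ is Lipschitz and compactly supported, the sum equals $\pi\sum_k|j_k|\rho(k\omega)$ up to $C\gamma^2\ln(1/\gamma)$. ∎

### The square wave at low frequency

*Proof of Theorem 2.* By Lemma 2 it suffices to prove the all-time bound on an open segment of at most $80b+1$ sites.

For an operator $X$ with an orthonormal eigenbasis $\psi$, put

$$w(X)=\frac1d\sum_\psi\big(1-\langle\psi|Z_0|\psi\rangle^2\big).$$

This is the squared norm of the off-diagonal part of $Z_0$ in that basis. The triangle inequality gives $\sup_tp(t)\le3[w(F)+w(H_+)+w(H_-)]$.

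**A two-level estimate.** Suppose that $\|F-F_0\|\le\Gamma$, where $F_0$ is a block-diagonal unitary whose blocks have spectra at mutual distance at least $\phi$. Suppose that the compression of $F$ to a block $\beta$ is within $\xi_\beta$ of $\mathrm{diag}(z_1,z_2)$, and put $\phi_\beta=|z_1-z_2|$. Then

$$w(F)\le C\min\Big(1,\frac{\Gamma^2}{\phi^2}\Big)+\frac Cd\sum_\beta{}'\min\Big(1,\frac{(\xi_\beta+\Gamma^2/\phi)^2}{\phi_\beta^2}\Big).\tag8$$

The sum runs over blocks in which $Z_0$ takes both values.

To prove (8), we may assume $\Gamma\le\phi/4$. If $F\psi=z\psi$, then $\|(F_0-z)\psi\|\le\Gamma$. Hence $\psi$ has norm at most $2\Gamma/\phi$ outside one block. By orthonormality, each block receives at most two eigenvectors. Inside the block, the eigenvalue equation gives $|z_i-z||\psi_i|\le\xi_\beta+2\Gamma^2/\phi$. One of the two numbers $|z_i-z|$ is at least $\phi_\beta/2$, which bounds the smaller component of $\psi$ and proves (8).

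**Decomposition.** Let $\Delta_1,\Delta_2$ now refer to the static denominators of $H_\pm$. Discard the cubes with $\Delta_1<\gamma^{6/5}$ or $\Delta_2<\gamma^{3/5}$. Their total probability is $O(\gamma^{6/5})$.

For a pair $\beta$ of configurations differing by one hop, let $x_\beta$ be $\gamma$ divided by the smaller of its two static denominators. For other pairs let $x_\beta=0$. The main term will be

$$\mathcal M=\frac Cd\sum_\beta\min(1,x_\beta),$$

summed over pairs differing by one hop involving site 0. There are at most $d$ such pairs, and each of their energy differences has a bounded density. Therefore $\mathbb E\mathcal M\le C\gamma\ln(1/\gamma)$.

**Cubes with $\Delta_1\ge\gamma^{1/2}$.** Put $y=\gamma/\Delta_1$. Lemma 1 with $s=0$ and $M=\infty$ conjugates $H_\pm$ to diagonal operators $E_\pm$, so $w(H_\pm)\lesssim y^2$.

Take $F_0=e^{-i(E_++E_-)T/2}$. Expanding the frames $e^{S_\pm}$ to first order gives $\Gamma\lesssim y$ and $\xi_\beta\le Cx_\beta+O(y^2)$.

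For each direction, take the smallest distance between eigenvalues of $F_0$ whose configurations have that direction. Let $\phi_1\le\phi_2$ be the two smallest of these numbers. Apply (8) with the direction attaining $\phi_1$, so that $\phi=\phi_2$. This gives

$$w(F)\le\frac Cd\sum_\beta\min(1,x_\beta^2/\phi_\beta^2)+O\big((y^2/\phi_1\phi_2)^{3/4}\big),$$

with the same sum as in $\mathcal M$. By (2), the phase differences satisfy the hypothesis of (4). The conditional expectation of $w(F)$ is thus at most $\mathcal M+O(y^{3/2})$. By (3), these cubes contribute $O(\gamma^{5/4})$ to $\mathbb E\,y^{3/2}$.

**Cubes with $\Delta_1<\gamma^{1/2}$.** Put $y=\gamma/\Delta_2$. Use Lemma 1 with the direction $s$ attaining $\Delta_1$ and $M=\infty$. It gives block-diagonal operators $\tilde H_\pm$. Take $F_0=e^{-i\tilde H_-T/2}e^{-i\tilde H_+T/2}$, so that $\Gamma\lesssim y$.

Let $\sigma,\sigma'$ lie in different blocks. A nonzero minor supplies a vector $\nu\perp s$, with at most two nonzero entries $\pm1$, such that $|\nu\cdot(\sigma-\sigma')|\ge2$. On the block of $\sigma$, (2) gives $\partial_\nu\tilde H_\pm=\nu\cdot\sigma+O(y^2)$. By the Hellmann–Feynman formula, the eigenphases of the two blocks move along $\nu$ with relative speed between $T$ and $CT$. Hence $\mathbb P(\phi<z)\lesssim z$ on the cube, and the first term of (8) has conditional expectation $O(y)$.

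Inside a block, (2) bounds the ratio of the off-diagonal entry of $\tilde H_\pm$ to the diagonal splitting by

$$\tilde x_\beta=Cx_\beta+O(\gamma y/\Delta_1).$$

If $\tilde x_\beta$ exceeds a small constant, we bound the term in (8) by 1, which is at most $C\min(1,\tilde x_\beta)$.

Otherwise the eigenvectors of $\tilde H_\pm$ are within $C\tilde x_\beta$ of configurations. Take $z_1,z_2$ to be the products of the corresponding phase factors. Then $\xi_\beta\le C\tilde x_\beta+O(y)$. The two level splittings have derivatives $2s_i$, up to $C\tilde x_\beta+O(y^2)$, so (4) applies to $\phi_\beta$. The term in (8) then has conditional expectation at most $C\tilde x_\beta+O(y)$.

The same eigenvector bounds control $w(H_\pm)$. Altogether, the conditional expectation of $\sup_tp(t)$ is at most $C\mathcal M+O(y+\gamma y/\Delta_1)$. By (3), the error averages over these cubes to $O(\gamma^{3/2}\ln(1/\gamma))$.

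All error terms are $o(\gamma)$, which proves (6). ∎

### The sine wave at low frequency

*Proof of Theorem 3.* Put $n=\lfloor a/100\rfloor$, $M=\lceil2a\rceil$ and $B=\{|i|\le15a\}$.

**Step 1: a family of rearrangements.** Tile an interval $I=\{0,\dots,\ell-1\}$ with a first tile of two sites, followed by $n$ tiles of two, three or four sites. In each tile, a single spin opposite to the others starts at one end and finishes at the other. There are two such moves for a two-site tile, and four for each longer tile.

The whole rearrangement $\sigma\to\sigma'$ flips spin 0 and takes $k$ hops, where $2\le k\le3n+1$. The first tile contributes $\pm2$ to $s\cdot e$. For each choice of the other tiles, fix its orientation so that $s\cdot e\ne0$. The fractions of configurations in which these rearrangements can start add up to

$$\sum2^{-\ell}=\frac14\Big(\frac24+\frac48+\frac4{16}\Big)^n=\frac14\Big(\frac54\Big)^n.\tag9$$

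The Ising energy inside each tile and across each junction between tiles is unchanged. We keep the half of the configurations on $B$ with $\sigma_{-1}\sigma_0=-\sigma_{\ell-1}\sigma_\ell$. For these, $D_\sigma-D_{\sigma'}=2s\cdot h$.

**Step 2: the two-level problem.** Write $\varepsilon=h^0-\lambda_0e$ with $s\cdot h^0=0$. During the sweep, $h=h^0+ue$, where $u=\lambda-\lambda_0$.

Call $h^0$ *admissible* if $|h_i^0|\le1-\gamma$ for all $i\in B$, and all static denominators at $h^0$ with direction other than $s$ exceed $2\gamma^{1/10}$. For such $h^0$, the static Lemma 1 applies with direction $s$ for complex $|u|,|j|\le\gamma^{1/5}$.

On the block $\{\sigma,\sigma'\}$, the traceless part of $D+\sum_{q\le M}N_q$ is $\frac\delta2\tau^z+m\tau^x$. The functions $\delta$ and $m$ are analytic and satisfy

$$|\delta-2(s\cdot e)u|\le\gamma^{-1/9}|j|^2,\qquad|m|\le\gamma^{-1/9}|j|^2.\tag{10}$$

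By Rouché's theorem, $\delta$ vanishes on a unique analytic curve $u=u_*(j)$, with $|u_*|\le\gamma^{-1/9}|j|^2$. The coupling at the crossing, $\mu(j)=m(u_*(j),j)$, is bounded by 1 for $|j|\le\gamma^{1/5}$. The Appendix shows that its leading Taylor term is $\mu_kj^k$, with

$$|\mu_k|\ge\gamma^{2k}.\tag{11}$$

**Step 3: higher orders rarely close the gap.** Let $P$ be the Taylor polynomial of $\mu$ of degree $10k$. Cauchy's estimates give $|\mu-P|\le\gamma^{7k}$ for $|j|\le2\gamma$, and $\max_{|j|=\gamma}|P|\ge\gamma^{3k}$.

For any measurable $E\subset[0,2\gamma]$ we have the Remez-type inequality

$$\max_{|j|\le\gamma}|P|\le(C\gamma/|E|)^{10k}\sup_E|P|.$$

It follows from Lagrange interpolation at $10k+1$ points of $\bar E$ spaced by at least $|E|/10k$. Hence $|\mu(j)|\ge\gamma^{5k}$ on $[0,2\gamma]$, outside a set of measure $\gamma/100$.

The hopping $j_*$ at the actual crossing solves $j_*-u_*(j_*)=J/2+\lambda_0$, and $u_*'=o(1)$. So the set of $\lambda_0\in[\gamma/4,\gamma/2]$ with $|\mu(j_*)|\ge\gamma^{5k}$ has measure at least $\gamma/5$.

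Call the crossing *good* if $h^0$ is admissible and $\lambda_0$ lies in this set. In these variables the disorder measure is $|s\cdot e|\,d\lambda_0$ times $2^{-|B|}dh^0$ restricted to the plane $s\cdot h^0=0$ by a delta function.

The density of $s\cdot h$ is symmetric and unimodal, with variance at most $\ell$. Its value at zero is therefore at least $c/\sqrt\ell$. Resonances in other directions remove a mass $O(\gamma^{1/10})$, by the minor argument used for (3). Thus

$$\mathbb P(\text{good})\ge c\gamma/\sqrt n.\tag{12}$$

**Step 4: a good crossing is adiabatic.** Take $t'\in[0,T/100]$ and $t\in[T/6,T/3]$. Between these times the drive passes the crossing once.

By (10) and Cauchy's estimates, $|\partial_\lambda\delta|\ge1$ and $|\partial_\lambda m|\le1$. The gap $\Omega=(\delta^2+4m^2)^{1/2}$ is therefore at least $\gamma^{5k}/2$ throughout. The two-level Hamiltonian $H_2$ also satisfies $\|\dot H_2\|\le\omega$ and $\|\ddot H_2\|\le\omega^2$.

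The adiabatic theorem [10, Theorem 3] bounds the amplitude for leaving an instantaneous eigenstate by

$$2\sup\frac{\|\dot H_2\|}{\Omega^2}+\int_{t'}^t\Big(\frac{\|\ddot H_2\|}{\Omega^2}+7\frac{\|\dot H_2\|^2}{\Omega^3}\Big)\le C\gamma^{a-15k}=o(1),$$

since $15k\le0.6a$. At the two endpoints, $|\delta|\ge\gamma/8\gg|m|$, and $\delta$ has opposite signs. So $\sigma$ evolves to $\sigma'$ with probability $1-o(1)$.

**Step 5: return to the full chain.** Use the instantaneous frame $e^{S(\lambda)}$, for which $\kappa\le\gamma^{4/5}$. By Cauchy's estimate, $\|S\|+\int_{t'}^t\|\dot S\|\le C\kappa$. The truncation errors in (a) and (b) accumulate to at most $CT\kappa^M=o(1)$.

The strings of $D+\sum_{q\le M}N_q$ that meet $I$ extend at most $3M$ sites beyond $I$, and they flip no spin outside $I$. They commute with all remaining terms, including the transformed bonds at the ends of $B$. The two-level dynamics therefore gives the evolution of $Z_0$ up to $o(1)$ in operator norm. In the full chain, every configuration that restricts to $\sigma$ on $B$ has spin 0 flipped between $t'$ and $t$ with probability at least $1/2$.

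For a given $\sigma$, different rearrangements have different directions. Their good events are disjoint, because one direction has a denominator at most $C\ell\gamma$ while all others are above $\gamma^{1/10}$. Adding the contributions with (9) and (12),

$$\tfrac14\mathbb E\|Z_0(t)-Z_0(t')\|_2^2\ge c\gamma\,(5/4)^n/\sqrt n\ge c'\gamma e^{a/500}.$$

The left side is unchanged if both times are shifted by $NT$. It is at most $2\mathbb Ep(t)+2\mathbb Ep(t')$. Averaging over the two shifted time windows proves (7). ∎

### Frequency dependence of the threshold amplitude

At fixed frequency, Theorem 1 gives, to leading order,

$$\Lambda_{sw}-\Lambda_{sin}=\pi g\sum_{k=3,5,\dots}\frac{\rho(k\omega)}k.$$

This vanishes exactly when $3\omega\ge4+4|U|$. It is positive below that frequency, and grows like $\frac\pi2g\rho(0)\ln(1/\omega)$ as $\omega$ decreases. The sine term $\pi g\rho(\omega)$ tends to a constant. This is the picture found numerically in [3], now with explicit coefficients and for a dynamical quantity.

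Theorem 2 shows that the logarithmic growth does not continue indefinitely. Combining it with Theorem 3 gives the reversal.

**Corollary.** Under the hypotheses of Theorem 3, in each period covered by Theorem 2,

$$\frac{\Lambda_{sin}}{\Lambda_{sw}}\ge\frac{c\,e^{a/500}}{\ln(1/\gamma)}.$$

This diverges as $\gamma\to0$ if $a\ge1000\ln\ln(1/\gamma)$. It is at least a positive power of $1/\gamma$ if $a$ is proportional to $\ln(1/\gamma)$.

The criterion of [3] places the transition at a fixed density of resonances. Its all-orders counterpart is $g^\theta(\omega)$, the smallest amplitude at which the period-averaged loss reaches $\theta$ during the observation time.

Take $0\le J\le\gamma\le|U|$, $\omega=\exp(-\frac c2\ln^2(1/\gamma))$ and $\theta=c\gamma^{1-c/1000}$. Apply Theorem 3 with $\gamma$, and Theorem 2 with $\gamma'=\gamma^{1-c/2000}$. For any observation time between one and $1/\gamma'$ periods,

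$$g^\theta_{sin}(\omega)\le\gamma\ll\gamma'\le g^\theta_{sw}(\omega),\qquad g_{sw}^\theta(\omega)\gg\omega.$$

For this threshold, both (1) and the expectation $g_{sw}\le C\omega$ fail.

## Summary

First-order resonance counting gives the exact leading loss of memory at fixed frequency, where the square wave is the more destructive drive. At low frequency its loss is bounded by $C(g/W)\ln(W/g)$. The sine wave resolves exponentially many avoided crossings and becomes the more destructive drive by a power of $W/g$. All bounds are uniform in the length and need no assumption on level statistics.

The results have three limits.

- They concern memory, not the infinite-time phase boundary $g^c$. In a long chain, Theorem 2 does not exclude delocalization at later times.
- Theorem 3 concerns averages over a period, not stroboscopic times, and the loss it guarantees is still small.
- The constants are not optimized, so the theorems do not reach the parameters simulated in [3].

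Whether the true critical amplitudes also cross remains open.

## Appendix: Amplitude of a many-body crossing

We prove (11). Cancellations between orderings of hops were studied in [11]. For the rearrangements used here, the sum over orderings factorizes exactly.

Terms of order $q$ in Lemma 1 connect only configurations at most $q$ hops apart. The net magnetization flux from $\sigma$ to $\sigma'$ is one unit across each of the $k$ bonds inside tiles, and zero across all other bonds. A shortest path therefore uses each of these $k$ bonds exactly once. Within a tile, the order of the hops is forced.

In particular, $m$ starts at order $j^k$, and $\mu_k$ is its coefficient at $u=0$, where $D_\sigma=D_{\sigma'}$. Through order $M$, the vector $\psi=e^{-S}|\sigma\rangle$ satisfies

$$H\psi=(D_\sigma+N_{\sigma\sigma})\psi+m\,e^{-S}|\sigma'\rangle.$$

Compare coefficients of $j^q$ at configurations $q$ hops from $\sigma$, for $q\le k$. This gives

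$$\mu_k=(-1)^{k-1}\sum_{\text{shortest paths}}\ \prod_{q=1}^{k-1}\frac1{E_q},\tag{13}$$

where $E_q$ is the energy after $q$ hops, measured from $D_\sigma$.

Number the $k$ bonds from left to right, and let $a_i\in\{0,1\}$ record whether bond $i$ has been used. On the allowed states, the energy of each tile and the two outer couplings are affine in the $a_i$.

A junction between sites $x$ and $x+1$, adjacent to bonds $i$ and $i+1$, contributes $w_i|a_i-a_{i+1}|$, where $w_i=-2U\sigma_x\sigma_{x+1}$. Put $w_i=0$ inside tiles. The energy vanishes when all $a_i=0$ and when all $a_i=1$, so

$$E(a)=\sum_{i<k}\big[\alpha_i\,a_i(1-a_{i+1})+\beta_i\,(1-a_i)a_{i+1}\big],\qquad\alpha_i+\beta_i=2w_i.$$

Inside a tile, only one of the two products can be nonzero.

For the moment, regard the $\alpha_i$ and $\beta_i$ as independent positive numbers. Let hop $i$ occur at time $t_i$, with $t_1=0$. Integrate $\exp(-\int E(a(t))\,dt)$ over the allowed $t_2,\dots,t_k$.

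Using the waiting times between successive hops as variables gives the sum in (13). Using the variables $t_{i+1}-t_i$ gives a product $\prod_{i<k}\chi_i$. Inside a tile, $\chi_i$ is $1/\alpha_i$ or $1/\beta_i$. At a junction,

$$\chi_i=\frac1{\alpha_i}+\frac1{\beta_i}=\frac{2w_i}{\alpha_i\beta_i}.$$

Both expressions are rational functions, so they agree whenever their denominators are nonzero.

Each $\alpha_i$ or $\beta_i$ that occurs is the energy of an intermediate configuration. It is nonzero because $h^0$ is admissible, and its modulus is at most $C\ell$. Since $|w_i|=2|U|\ge2\gamma$ at junctions, every $|\chi_i|$ is at least $\gamma^2$. This proves (11). ∎
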